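\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of conservation of mass for Leibenson's equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\"urig recently proved that bounded non-negative solutions of $\partial_t u=\Delta_p u^q$ on a complete Riemannian manifold conserve their mass if $q(p-1)\ge 1$ and $V(x_0,r)\le \exp(Cr^{\frac{p}{p-1}})$, and also if $q(p-1)<1$, $V(x_0,r)\le Cr^N$ and $p>N[1-q(p-1)]$. We give one short, self-contained proof of both statements, by testing the equation with a logarithmic function of the solution. It needs no Davies--Gaffney inequality, no existence or comparison theorem, no approximation of the initial function and no iteration in time. A few more lines give conservation of mass for $q(p-1)\ge1$ and the $L^{p-1}$-Liouville property under an integral volume condition, as conjectured by S\"urig and by Holopainen, respectively.
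\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a connected, geodesically complete Riemannian manifold, $p>1$ and $q>0$. This note concerns non-negative solutions of \emph{Leibenson's equation}
\begin{equation}\label{eq}
\partial_t u=\Delta_p u^q ,
\end{equation}
where $\Delta_p v=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. A solution with initial function $u_0$ \emph{conserves mass} if
\begin{equation}\label{mass}
\int_M u(\cdot,t)=\int_M u_0\qquad\text{for all } t>0 .
\end{equation}
In $\mathbb{R}^n$ the threshold for this property is $p=n[1-q(p-1)]$; see \cite{Vaz} for a survey of the Euclidean theory.

Write $\mu$ for the Riemannian measure, $d$ for the distance, $B(x,r)$ for the open geodesic balls, and put $V(x,r)=\mu(B(x,r))$. A point $x_0\in M$ is fixed once and for all. Our aim is a simple proof of the following theorem of S\"urig \cite[Theorem 1.1]{Sur}.

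\begin{theorem}\label{thm1}
Let $q(p-1)\ge1$, and suppose that for some $C>0$ and all large $r$
\begin{equation}\label{expvol}
V(x_0,r)\le\exp\left(Cr^{\frac{p}{p-1}}\right).
\end{equation}
Then every bounded non-negative solution of \eqref{eq} in $M\times[0,\infty)$ with $u_0\in L^1(M)\cap L^\infty(M)$ satisfies \eqref{mass}.
\end{theorem}

The same proof covers the second main result \cite[Theorem 1.2]{Sur}, which was obtained there by a separate argument.

\begin{theorem}\label{thm2}
Let $D:=1-q(p-1)>0$, and suppose that $V(x_0,r)\le Cr^N$ for all large $r$, where $C,N>0$ and $p>ND$. Then the conclusion of Theorem \ref{thm1} holds.
\end{theorem}

In \cite{Sur}, Theorem \ref{thm1} is proved along the lines of Grigor'yan's criterion for stochastic completeness \cite{Gri86}. A Caccioppoli inequality leads to an integral maximum principle, then to a Davies--Gaffney inequality, and then to a gradient estimate on annuli. This settles compactly supported data for short times. General data are reached through existence and $L^1$-contraction of solutions \cite{SurEx}, and large times by iteration.

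Here we only use a Caccioppoli inequality, with test functions $f(u^q)\eta^p$ where $\eta$ is a cut-off function. A standard choice of $f$ shows that the mass is at most $\int_M u_0$. For the opposite inequality we take
\begin{equation}\label{f}
f(s)=\frac1L\log\left(s+e^{-L}\right)-1,
\end{equation}
where $L$ is comparable to the logarithm of the volume of the support of $\eta$. As $L\to\infty$ we have $f\to-1$, so the time derivative produces exactly the lost mass. The small logarithmic term produces enough dissipation to absorb the flux, so the gradient of $u^q$ never has to be estimated. The result, for all $p,q$ and with no assumption on the volume, is
\[
0\le \int_M u_0-\int_M u(\cdot,t)\le 8^p\liminf_{r\to\infty}
\frac{\log^{p-1}\bigl(r+V(x_0,2r)\bigr)}{r^p}\int_0^t\!\int_{B(x_0,2r)\setminus B(x_0,r)}u^{q(p-1)} .
\]
In the setting of Theorem \ref{thm1} the fraction is bounded and the integral is a tail of a convergent integral, so the right-hand side is zero.

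This estimate also proves Conjecture 4.2 of \cite{Sur}.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} remains true if \eqref{expvol} is weakened to
\begin{equation}\label{intvol}
\int^\infty\left(\frac{r}{\log V(x_0,r)}\right)^{p-1}dr=\infty ,
\end{equation}
a condition that we regard as satisfied when $\mu(M)<\infty$.
\end{theorem}

Finally, the function \eqref{f} shows that \eqref{intvol} implies the $L^{p-1}$-Liouville property (Proposition \ref{liou}). This was conjectured by Holopainen \cite{Hol}; we follow the formulation in \cite[Remark 4.7]{Sur}. It was known for $p=2$ \cite{Gri89} and under \eqref{expvol} \cite[Proposition 4.6]{Sur}.

Several ingredients have a history. Logarithmic estimates for parabolic equations go back at least to Moser \cite{Mos}, and we treat the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}. Entropy estimates were used to prove conservation of mass by Ambrosio, Gigli and Savar\'e \cite[Section 4.4]{AGS} for the heat flow on metric measure spaces; see Kell \cite{Kell} for the $p$-heat flow. Closest to our argument is the recent work of Ding, Huang, Liu and Zhou \cite{DHLZ} on the linear case. They recover Grigor'yan's criterion by testing the resolvent equation with a truncated logarithm, bounding the flux by the Cauchy--Schwarz inequality, and integrating over the radius as we do in Lemma \ref{avg}. For doubly nonlinear equations in $\mathbb{R}^n$ at the critical exponent, the flux is controlled in \cite{CHSL} by testing with a negative power of the solution. In \cite{CHSL,DHLZ,Sur} the gradient bound and the mass balance are separate steps; the function \eqref{f} merges them.

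The note is arranged as follows. Section \ref{secweak} contains the definition of solutions and the Caccioppoli inequality. Section \ref{secint} applies this inequality twice to obtain the estimate displayed above. Section \ref{seccons} deduces the theorems and the Liouville property. None of the cited results is used in the proofs.

The letter $C$ stands for positive constants that do not depend on $r$ and may differ from line to line.

\section{Weak solutions}\label{secweak}

We omit $d\mu$ and $d\mu\,dt$ from integrals, and write $[J]_{t_1}^{t_2}=J(t_2)-J(t_1)$ and
\[
v=u^q,\qquad X=|\nabla v|^{p-2}\nabla v .
\]
Solutions are understood as in \cite[Definition 2.1]{Sur}.

\begin{definition}
A function $u\ge0$ is a \emph{solution} of \eqref{eq} in $M\times I$, where $I=[0,\infty)$, if
\begin{equation}\label{class}
u\in C\left(I;L^{q+1}(M)\right),\qquad v\in L^p_{loc}\left(I;W^{1,p}(M)\right),
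\end{equation}
and
\begin{equation}\label{weak}
\left[\int_M u\psi\right]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int_M \bigl(u\,\partial_t\psi-\langle X,\nabla\psi\rangle\bigr)
\end{equation}
whenever $0\le t_1<t_2$ and $\psi\in W^{1,1+1/q}_{loc}(I;L^{1+1/q}(M))\cap L^p_{loc}(I;W_0^{1,p}(M))$.
\end{definition}

We need \eqref{weak} only for time-independent, bounded $\psi\in W^{1,p}(M)$ with compact support. It makes no difference whether $\psi\ge0$ is required, since $\psi=\psi_+-\psi_-$.

From now on $u$ is a bounded solution with $u_0=u(\cdot,0)\in L^1(M)$, and $K>0$ is a constant with $v\le K$. For $r>0$ let
\[
A_r=B(x_0,2r)\setminus B(x_0,r),\qquad
\eta_r=\min\left\{1,\Bigl(2-\frac{d(x_0,\cdot)}{r}\Bigr)_+\right\}.
\]
The Lipschitz function $\eta_r$ has compact support because $M$ is complete. Moreover, $|\nabla\eta_r|\le r^{-1}1_{A_r}$ a.e., and $\eta_r\uparrow1$ as $r\to\infty$.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
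Let $f\in C^1[0,K]$ satisfy $f'>0$, and put $F(s)=\int_0^s f(\sigma^q)\,d\sigma$. Then, for all $r,t>0$,
\begin{equation}\label{caccineq}
\left[\int_M F(u)\eta_r^p\right]_0^t\le\frac{(p-1)^{p-1}}{r^p}\int_0^t\!\int_{A_r}\frac{|f(v)|^p}{f'(v)^{p-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $J(\tau)=\int_M F(u(\tau))\eta_r^p$ and $\psi=f(v)\eta_r^p$, and let $h>0$. Since $F$ is convex and $F'(u)=f(v)$,
\[
J(\tau+h)-J(\tau)\le\int_M\bigl(u(\tau+h)-u(\tau)\bigr)\psi(\tau+h).
\]
For a.e.\ $\tau$, the function $\psi(\tau+h)$ is admissible as a time-independent test function in \eqref{weak} on the interval $[\tau,\tau+h]$. Hence
\[
\frac{J(\tau+h)-J(\tau)}{h}\le-\int_M\left\langle\frac1h\int_\tau^{\tau+h}X,\ \nabla\psi(\tau+h)\right\rangle .
\]
Integrate over $\tau\in(0,t)$ and let $h\to0$. By \eqref{class}, $J$ is continuous, the time averages of $X$ tend to $X$ in $L^{p/(p-1)}(M\times(0,t))$, and the time translates of $\nabla\psi$ tend to $\nabla\psi$ in $L^p(M\times(0,t))$. Therefore
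\[
[J]_0^t\le-\int_0^t\!\int_M\langle X,\nabla\psi\rangle
\le\int_0^t\!\int_M\Bigl(p\,|f(v)|\,|\nabla\eta_r|\,z^{p-1}-f'(v)z^p\Bigr),
\]
where $z=\eta_r|\nabla v|$. Now \eqref{caccineq} follows from Young's inequality in the form
\begin{equation}\label{young}
p\,b\,z^{p-1}-a z^p\le(p-1)^{p-1}\frac{b^p}{a^{p-1}}\qquad(a>0,\ b,z\ge0),
\end{equation}
whose left-hand side is maximal at $z=(p-1)b/a$.
\end{proof}

\section{Integral estimates for solutions}\label{secint}

In this section $p>1$ and $q>0$ are arbitrary, and nothing is assumed about the volume.

\subsection{Upper bound for the mass}

The first estimate is known (see \cite[Lemma 2.3]{Sur}); we include its proof.

\begin{lemma}\label{upper}
For all $t>0$ we have $\int_M u(\cdot,t)\le\int_M u_0$. In particular, $u\in L^1(M\times(0,t))$.
\end{lemma}

\begin{proof}
Take $f(s)=s/(s+\varepsilon)$ with $\varepsilon>0$. On $[0,K]$ we have $f(s)\le s/\varepsilon$ and $\min f'>0$. So the right-hand side of \eqref{caccineq} is at most $Cr^{-p}\int_0^t\int_M v^p$, which tends to $0$ as $r\to\infty$ by \eqref{class}. Thus $\int_M F(u(\cdot,t))\le\int_M F(u_0)\le\int_M u_0$. As $\varepsilon\downarrow0$ we have $F(s)\uparrow s$, and monotone convergence gives the claim.
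\end{proof}

\subsection{Lower bound for the mass}

For $r>1$ put
\[
W(r)=r+V(x_0,2r),\qquad \Lambda(r)=\frac{(\log W(r))^{p-1}}{r^p}.
\]
The summand $r$ only serves to ensure that $W(r)\to\infty$.

\begin{lemma}\label{lower}
For all $t>0$,
\begin{equation}\label{loss}
\int_M u_0-\int_M u(\cdot,t)\le 8^p\liminf_{r\to\infty}\ \Lambda(r)\int_0^t\!\int_{A_r}u^{q(p-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cacc} with
\[
f(s)=\frac1L\log\left(s+e^{-L}\right)-1,\qquad L=\frac{2}{p-1}\log W(r),
\]
where $r$ is so large that $L\ge\log(K+1)$. Then $-2\le f\le0$ on $[0,K]$, and $f(s)\to-1$ as $r\to\infty$ for each $s>0$. Consequently $|F(s)|\le2s$ and $F(s)\to-s$. Since $u_0$ and $u(\cdot,t)$ are integrable, dominated convergence shows that the left-hand side of \eqref{caccineq} tends to the left-hand side of \eqref{loss}.

On the other hand, $1/f'(s)=L(s+e^{-L})$ and $e^{-(p-1)L}=W(r)^{-2}$, so that
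\begin{equation}\label{fprime}
\frac{(p-1)^{p-1}}{r^p f'(s)^{p-1}}\le 4^{p-1}\Lambda(r)\left(s^{p-1}+W(r)^{-2}\right).
\end{equation}
As $|f|\le2$ and $\mu(A_r)\le W(r)$, the right-hand side of \eqref{caccineq} is at most
\[
8^p\Lambda(r)\int_0^t\!\int_{A_r}u^{q(p-1)}+8^p\,t\,\frac{\Lambda(r)}{W(r)} .
\]
The last term tends to $0$, because $\Lambda/W\le(\log W)^{p-1}/W$ and $W(r)\to\infty$.
\end{proof}

\section{Conservation of mass}\label{seccons}

By Lemmas \ref{upper} and \ref{lower}, mass is conserved as soon as the right-hand side of \eqref{loss} vanishes for every $t>0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{expvol}, $\Lambda(r)$ stays bounded as $r\to\infty$. Since $u$ is bounded and $q(p-1)\ge1$, we have $u^{q(p-1)}\le Cu\in L^1(M\times(0,t))$. Hence $\int_0^t\int_{A_r}u^{q(p-1)}\to0$, and the right-hand side of \eqref{loss} vanishes.
\end{proof}

\subsection{Singular case}

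\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\Lambda(r)\le Cr^{-p}(\log r)^{p-1}$ for large $r$, and $q(p-1)=1-D\in(0,1)$. H\"older's inequality and Lemma \ref{upper} give
\[
\Lambda(r)\int_0^t\!\int_{A_r}u^{1-D}\le\Lambda(r)\,t\,\|u_0\|_{L^1}^{1-D}\,V(x_0,2r)^D\le Cr^{ND-p}(\log r)^{p-1},
\]
which tends to $0$ because $p>ND$.
\end{proof}

This completes the proof of the two main theorems of \cite{Sur}. The rest of the note treats the weaker condition \eqref{intvol}.

\subsection{Integral volume condition}

\begin{lemma}\label{avg}
If \eqref{intvol} holds and $0\le\phi\in L^1(M)$, then $\liminf_{r\to\infty}\Lambda(r)\int_{A_r}\phi=0$.
\end{lemma}

\begin{proof}
Otherwise $1/\Lambda(r)\le C\int_{A_r}\phi$ for all large $r$. Then $\Lambda(r)\to\infty$, so for large $r$ we have $W(r)\ge e^r$, and hence $W(r)\le V(x_0,2r)^2$. In particular, $\mu(M)=\infty$. A point $x$ lies in $A_r$ exactly when $d(x_0,x)/2<r\le d(x_0,x)$, so Tonelli's theorem yields
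\[
\int^\infty\left(\frac{r}{2\log V(x_0,2r)}\right)^{p-1}dr\le\int^\infty\frac{dr}{r\Lambda(r)}
\le C\int_0^\infty\left(\int_{A_r}\phi\right)\frac{dr}{r}=C\log2\int_M\phi<\infty .
\]
After the substitution $2r\mapsto r$, this contradicts \eqref{intvol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As in the proof of Theorem \ref{thm1}, the function $\phi=\int_0^t u(\cdot,\tau)^{q(p-1)}\,d\tau$ is integrable on $M$. By Lemma \ref{avg}, the right-hand side of \eqref{loss} vanishes.
\end{proof}

\subsection{\texorpdfstring{$L^{p-1}$}{L(p-1)}-Liouville property}

\begin{proposition}\label{liou}
Suppose that \eqref{intvol} holds. If $w\in W^{1,p}_{loc}(M)$ is non-negative, $\int_M w^{p-1}<\infty$ and $-\Delta_p w\ge0$ weakly, then $w$ is constant a.e.
\end{proposition}

\begin{proof}
In this proof $K>0$ is arbitrary and $v=\min(w,K)$. With $r$ and $f$ as in the proof of Lemma \ref{lower}, put
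\[
g(s)=K-s+f(K)-f(s).
\]
On $[0,K]$ we have $0\le g\le K+2$ and $g'=-1-f'$. The test function $g(v)\eta_r^p$ is non-negative, and its gradient vanishes a.e.\ on $\{w\ge K\}$ because $g(K)=0$. With $z=\eta_r|\nabla v|$, the inequality $-\Delta_pw\ge0$ therefore gives
\[
\int_M z^p\le\int_M\Bigl(p(K+2)|\nabla\eta_r|\,z^{p-1}-f'(v)z^p\Bigr).
\]
By \eqref{young} and \eqref{fprime},
\[
\int_{B(x_0,r)}|\nabla v|^p\le C\Lambda(r)\int_{A_r}w^{p-1}+C\,\frac{\Lambda(r)}{W(r)} .
\]
By Lemma \ref{avg}, the right-hand side tends to $0$ along a sequence $r\to\infty$. So $\min(w,K)$ is constant a.e.\ for every $K>0$, and hence so is $w$.
\end{proof}

\end{document}
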